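\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Sp}[2]{\operatorname{Sp}_{#1}(#2)}
\newcommand{\res}{\operatorname{res}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Integral symplectic apartment classes via division with remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

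\begin{abstract}
We give a short, elementary proof of Gunnells' theorem that integral apartment classes generate the symplectic Steinberg module. It works over every Euclidean domain and uses only linear algebra and division with remainder.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a Euclidean domain with field of fractions $K$; the main example is $R=\mbZ$ and $K=\mbQ$. Write $\vec e_1,\vec f_1,\dots,\vec e_n,\vec f_n$ for the standard basis of $K^{2n}$, and let $\omega$ be the alternating form given by
\[
\omega(\vec e_i,\vec e_j)=\omega(\vec f_i,\vec f_j)=0,\qquad \omega(\vec e_i,\vec f_j)=\delta_{ij}.
\]
The isometries of the lattice $(R^{2n},\omega)$ form the group $\Sp{2n}{R}$.

A subspace is \emph{isotropic} if $\omega$ vanishes on it. Flags of nonzero isotropic subspaces of $K^{2n}$ are the simplices of an $(n-1)$-dimensional complex, the Tits building $T^\omega_n$. Its top homology is the \emph{symplectic Steinberg module}
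\[
\St^\omega_n\coloneqq\tilde H_{n-1}(T^\omega_n;\mbZ).
\]
For $M\in\Sp{2n}{R}$, the nonzero isotropic subspaces spanned by columns of $M$ are the vertices of an $(n-1)$-sphere in $T^\omega_n$. The fundamental class $[M]$ of this sphere is called an \emph{integral apartment class} (see Definition~\ref{def:apartment}). The purpose of this note is to prove the following theorem directly from these definitions.

\begin{theorem}[Gunnells]\label{thm:main}
For every $n\geq1$, the $\Sp{2n}{R}$-equivariant map
\[
[-]\colon\mbZ[\Sp{2n}{R}]\longrightarrow\St^\omega_n
\]
that sends a matrix to its integral apartment class is surjective.
\end{theorem}

Gunnells \cite[Theorem 4.11]{Gun00} proved this for Euclidean rings of integers, as a symplectic analogue of a theorem of Ash--Rudolph \cite{AR79}. For general Euclidean domains it is due to T\'oth \cite{Tot05}. The case $R=\mbZ$ is the main theorem of Br\"uck--Sroka \cite{BS23}. Through Borel--Serre duality \cite{BS73}, this case implies that $H^{n^2}(\Sp{2n}{\mbZ};\mbQ)=0$, see \cite{BSS24}. It also supplies the generators for the presentation of $\St^\omega_n$ found by Br\"uck--Patzt--Sroka \cite{BPS23}.

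We know of three earlier approaches to Theorem~\ref{thm:main}. Gunnells starts from the Solomon--Tits theorem, by which the apartment classes of $\Sp{2n}{K}$ generate $\St^\omega_n$. He establishes a subdivision relation among these classes and builds a reduction algorithm on it. T\'oth finds a presentation of the Steinberg module and removes denominators one prime at a time by commutator calculations. His method applies to most Chevalley groups, and Gentili \cite{Gen26} recently extended it to the remaining ones. Br\"uck--Sroka, following an idea of Putman, compare the building with auxiliary simplicial complexes, whose high connectivity rests on work of Putman \cite{Put09} and Church--Putman \cite{CP17}.

The proof below needs no relations between apartment classes, no auxiliary complexes and no connectivity results, not even the Solomon--Tits theorem. It reduces an arbitrary cycle rather than a single apartment. Measure a line by the size of one fixed coordinate of a primitive vector on it, and let $\ell$ be a largest line in the cycle. By induction on $n$, the part of the cycle at $\ell$ is a combination of integral apartment classes of $\ell^\perp/\ell$. Division with remainder lifts these to integral apartments through $\ell$ whose other lines are all smaller than $\ell$. Subtracting the lifts removes $\ell$ from the cycle, and we repeat until nothing is left. For $n=1$, this is the continued fraction algorithm.

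Several of the ideas involved have appeared before. Cancelling a residue at a largest place, at the expense of smaller places, is the method of Tate and Milnor for the $K$-theory of a rational function field \cite[\S2]{Mil70}. The work closest in spirit to ours is that of Charlton--Radchenko--Rudenko \cite[\S4.3]{CRR25}, who adapt ideas from Milnor $K$-theory to reprove the theorems of Ash--Rudolph and Bykovski\u{\i} for general linear groups. Using one coordinate as a complexity and lowering it in a link by division with remainder goes back at least to Maazen \cite{Maa79}, and this device is also used in \cite{Put09,CP17}. Induction on $n$ through the link of a line is already part of Gunnells' algorithm. What this note adds is the observation that the lifting step (Proposition~\ref{prop:lift}) can be applied directly to cycles of the symplectic building, and that this is enough to prove the theorem.

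\medskip
\textbf{Outline.} Section~\ref{sec:cycles} defines the residue of a cycle at a line and shows that the lines of a nonzero cycle span the whole space. Section~\ref{sec:apartments} defines integral apartment classes and computes their residues. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, where we also see that the argument produces a basis of $\St^\omega_n$ consisting of integral apartment classes.

\section{Cycles in the Tits building}\label{sec:cycles}

In this section we describe the Steinberg module in terms of chains. Throughout, $V$ is a $K$-vector space of dimension $2n\geq0$ with a non-degenerate alternating form $\omega$, and $\St^\omega(V)$ is the reduced homology in degree $n-1$ of its Tits building.

A \emph{chamber} of $V$ is a flag $F=(0=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_n)$ of isotropic subspaces, so that $\dim F_i=i$ and $F_n^\perp=F_n$. We write $F'\sim_iF$ if $F'_j=F_j$ for all $j\neq i$. The chambers are the top-dimensional simplices of the building. Hence $\St^\omega(V)$ is the group of finite integer combinations $z=\sum_Fz(F)\,F$ with zero boundary, that is, with
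\begin{equation}\label{eq:cycle}
\sum_{F'\sim_iF}z(F')=0\qquad\text{for every chamber $F$ and all $1\leq i\leq n$.}
\end{equation}
For $n=0$ there is one chamber and no condition, so $\St^\omega(0)=\mbZ$.

If $\ell\subseteq V$ is a line, then $\omega$ induces a non-degenerate form on $\ell^\perp/\ell$. The chambers $F$ of $V$ with $F_1=\ell$ correspond bijectively to the chambers of $\ell^\perp/\ell$, via $F\mapsto F/\ell\coloneqq(F_1/\ell\subsetneq\dots\subsetneq F_n/\ell)$.

\begin{definition}
The \emph{residue} of $z\in\St^\omega(V)$ at a line $\ell$ is
\[
\res_\ell(z)\coloneqq\sum_{F\colon F_1=\ell}z(F)\,F/\ell .
\]
We call $\ell$ a \emph{line of $z$} if $\res_\ell(z)\neq0$, or equivalently, if $\ell=F_1$ for some chamber $F$ with $z(F)\neq0$.
\end{definition}

A cycle has finitely many lines. Condition \eqref{eq:cycle} for $\res_\ell(z)$ and the index $i$ is an instance of \eqref{eq:cycle} for $z$ and the index $i+1$. We therefore have a homomorphism
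\[
\res_\ell\colon\St^\omega(V)\longrightarrow\St^\omega(\ell^\perp/\ell).
\]
We need one further fact about cycles.

\begin{lemma}\label{lem:span}
The lines of a nonzero cycle $z\in\St^\omega(V)$ span $V$.
\end{lemma}

\begin{proof}
Let $\vec e\in V$ be orthogonal to all lines of $z$. It suffices to show that $\vec e=0$, and we may assume $n\geq1$. Let $S$ be the nonempty set of chambers $F$ with $z(F)\neq0$. By \eqref{eq:cycle}, for every $F\in S$ and $1\leq i\leq n$ there is an $F'\in S$ with $F'\sim_iF$ and $F'_i\neq F_i$. Comparing dimensions gives
\[
F_{i+1}=F_i+F'_i\quad(\text{if }i<n)\qquad\text{and}\qquad F_{i-1}=F_i\cap F'_i.
\]
By assumption, $\vec e\in F_1^\perp$ for all $F\in S$. The first identity and upward induction on $i$ show that $\vec e\in F_n^\perp=F_n$ for all $F\in S$. The second identity and downward induction on $i$ then show that $\vec e\in F_i$ for all $F\in S$ and all $i\geq0$. In particular, $\vec e\in F_0=0$.
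\end{proof}

\begin{remark}
Lemma~\ref{lem:span} is a special case of the known fact that a nonzero top-dimensional cycle in a spherical building involves a chamber opposite to any given one; compare \cite[Section IV.5]{Bro89}. The residue maps are also familiar. For instance, they are components of the coaction studied by Miller--Pal--Patzt \cite{MPP26}.
\end{remark}

\section{Integral apartment classes and their residues}\label{sec:apartments}

The induction in Section~\ref{sec:proof} passes from $V$ to $\ell^\perp/\ell$, so we define integral apartment classes without reference to coordinates.

A \emph{symplectic lattice} is a free $R$-module $L$ of finite rank with an alternating form $\omega$ that induces an isomorphism $L\to\operatorname{Hom}_R(L,R)$. We regard $L$ as a subset of $V=L\otimes_RK$ and write $2n$ for its rank. A \emph{symplectic basis} of $L$ is an $R$-basis $(\vec a_1,\vec b_1,\dots,\vec a_n,\vec b_n)$ with $\omega(\vec a_i,\vec a_j)=\omega(\vec b_i,\vec b_j)=0$ and $\omega(\vec a_i,\vec b_j)=\delta_{ij}$. Angle brackets denote spans over $K$. A nonzero vector $\vec v\in L$ is \emph{primitive} if $L\cap\langle\vec v\rangle=R\vec v$. Members of a basis of $L$ are primitive, and since $R$ is a principal ideal domain, every line of $V$ contains a primitive vector. The following splitting is standard.

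\begin{lemma}\label{lem:split}
Let $\vec v\in L$ be primitive and $\ell=\langle\vec v\rangle$. There is a vector $\vec w\in L$ with $\omega(\vec v,\vec w)=1$, and $L=R\vec v\oplus R\vec w\oplus L'$ for $L'=L\cap\langle\vec v,\vec w\rangle^\perp$. Reduction modulo $\ell$ is an isometry from $L'$ onto
\[
L_\ell\coloneqq(L\cap\ell^\perp)/(L\cap\ell),
\]
which is a symplectic lattice of rank $2n-2$ with $L_\ell\otimes_RK=\ell^\perp/\ell$.
\end{lemma}

\begin{proof}
The module $L/R\vec v$ is finitely generated and torsion-free, hence free. So some linear form $L\to R$ sends $\vec v$ to $1$, and this form equals $\omega(-,\vec w)$ for some $\vec w\in L$. The map $\vec x\mapsto\vec x-\omega(\vec x,\vec w)\vec v+\omega(\vec x,\vec v)\vec w$ projects $L$ onto $L'$ with kernel $R\vec v\oplus R\vec w$. As an orthogonal direct summand of $L$, the module $L'$ is a symplectic lattice. The remaining claims follow from $L\cap\ell^\perp=R\vec v\oplus L'$.
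\end{proof}

\begin{definition}\label{def:apartment}
Let $B=(\vec a_1,\vec b_1,\dots,\vec a_n,\vec b_n)$ be a symplectic basis of $L$. For a permutation $\pi\in S_n$ and a tuple $x=(\vec x_1,\dots,\vec x_n)$ with $\vec x_i\in\{\vec a_i,\vec b_i\}$, let $F(\pi,x)$ be the chamber whose $k$-th member is $\langle\vec x_{\pi(1)},\dots,\vec x_{\pi(k)}\rangle$. The \emph{integral apartment class} of $B$ is
\begin{equation}\label{eq:apartment}
[B]\coloneqq\sum_{\pi,x}\sgn(\pi)\,(-1)^{\#\{i\,:\,\vec x_i=\vec b_i\}}\,F(\pi,x)\ \in\ \St^\omega(V).
\end{equation}
The symplectic bases of $R^{2n}$ are exactly the tuples of columns of the matrices $M\in\Sp{2n}{R}$, and we write $[M]$ for the corresponding classes.
\end{definition}

The chain $[B]$ does satisfy \eqref{eq:cycle}. For $i<n$ its coefficients cancel in pairs under exchanging $\pi(i)$ and $\pi(i+1)$, and for $i=n$ they cancel under changing the choice of $\vec x_{\pi(n)}$. The formula also shows that $g[M]=[gM]$ for $g\in\Sp{2n}{R}$, so the map in Theorem~\ref{thm:main} is equivariant.

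\begin{remark}
The chambers $F(\pi,x)$ are the top simplices of the barycentric subdivision of the sphere $\{\vec a_1,\vec b_1\}*\dots*\{\vec a_n,\vec b_n\}$, embedded in the building by taking spans. Each has coefficient $\pm1$ in the cycle $[B]$, so $[B]$ is a fundamental class of this sphere. Thus $[-]$ is the map of \cite[Section 4]{BS23}, up to one global sign given by the choice of orientation.
\end{remark}

\begin{lemma}\label{lem:residue}
Let $n\geq1$ and let $B$ be as in Definition~\ref{def:apartment}. The lines of $[B]$ are the $2n$ lines spanned by the members of $B$. For $\ell=\langle\vec a_1\rangle$ we have $\res_\ell[B]=[C]$, where $C$ is the image of $(\vec a_2,\vec b_2,\dots,\vec a_n,\vec b_n)$ in $L_\ell$.
\end{lemma}

\begin{proof}
The chambers $F(\pi,x)$ are distinct, and the line in $F(\pi,x)$ is $\langle\vec x_{\pi(1)}\rangle$. It equals $\ell$ exactly if $\pi(1)=1$ and $\vec x_1=\vec a_1$. Modulo $\ell$, these terms of \eqref{eq:apartment} are the terms of $[C]$, with the same signs.
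\end{proof}

\section{A short proof of Gunnells' theorem}\label{sec:proof}

We now use that $R$ is Euclidean.

\begin{notation}
Fix a function $|\cdot|\colon R\to\mbZ_{\geq0}$, vanishing exactly at $0$, such that for all $a,b\in R$ with $b\neq0$ there is a $q\in R$ with $|a-qb|<|b|$. Given a symplectic lattice $L\neq0$, fix a nonzero linear form $\varphi\colon L\to R$, for example a coordinate. The \emph{height} of a line $\ell\subseteq V$ is
\[
h(\ell)\coloneqq\min\{\,|\varphi(\vec v)|:\vec v\in L\cap\ell\text{ primitive}\,\}.
\]
For $R=\mbZ$ with the absolute value, this is $|\varphi(\vec v)|$ for either primitive vector $\vec v\in\ell$.
\end{notation}

The first proposition below is the lifting step. The second is deduced from it, and for $L=R^{2n}$ it is Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:lift}
Let $\ell\subseteq V$ be a line with $h(\ell)>0$, and let $C$ be a symplectic basis of $L_\ell$. Then there is a symplectic basis $\tilde C$ of $L$ such that
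\begin{enumerate}
\item $\res_\ell[\tilde C]=[C]$, and
\item every line of $[\tilde C]$ other than $\ell$ has height less than $h(\ell)$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:generate}
For every symplectic lattice $L$, the group $\St^\omega(V)$ is generated by the classes $[B]$, where $B$ runs over the symplectic bases of $L$.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:lift}}

Choose a primitive vector $\vec v\in\ell$ with $|\varphi(\vec v)|=h(\ell)$. Lemma~\ref{lem:split} gives a symplectic basis $(\vec v,\vec w,\vec a_2,\vec b_2,\dots,\vec a_n,\vec b_n)$ of $L$ whose last $2n-2$ members reduce to $C$. For $p_i,q_i,r\in R$, put
\[
\vec a_i'=\vec a_i-p_i\vec v,\qquad
\vec b_i'=\vec b_i-q_i\vec v,\qquad
\vec w'=\vec w+\sum_{i=2}^n(p_i\vec b_i-q_i\vec a_i)-r\vec v.
\]
Whatever the parameters, $\tilde C=(\vec v,\vec w',\vec a'_2,\vec b'_2,\dots,\vec a'_n,\vec b'_n)$ is again a basis of $L$. It is symplectic, because the pairings among $\vec v$, the $\vec a'_i$ and the $\vec b'_i$ are unchanged and
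\[
\omega(\vec v,\vec w')=1,\qquad\omega(\vec a'_i,\vec w')=p_i-p_i=0,\qquad\omega(\vec b'_i,\vec w')=q_i-q_i=0.
\]
Its last $2n-2$ members still reduce to $C$.

Since $\varphi(\vec v)\neq0$, we can divide by $\varphi(\vec v)$ with remainder. In this way we first choose the $p_i$ and $q_i$, and then $r$, such that
\[
|\varphi(\vec a'_i)|<h(\ell),\qquad|\varphi(\vec b'_i)|<h(\ell),\qquad|\varphi(\vec w')|<h(\ell).
\]
Both claims now follow from Lemma~\ref{lem:residue}.\qed

\subsection{Proof of Proposition~\ref{prop:generate}}

We argue by induction on $n$. For $n=0$, the class of the empty basis generates $\St^\omega(0)=\mbZ$. Let $n\geq1$, and suppose that some $z\in\St^\omega(V)$ is not an integer combination of integral apartment classes. Such a cycle is nonzero, so it has at least one line. Choose $z$ such that the largest height $m$ of its lines is as small as possible and, subject to this, such that it has as few lines of height $m$ as possible.

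By Lemma~\ref{lem:span}, the lines of $z$ do not all lie in the hyperplane $\varphi=0$. Hence $m>0$. Let $\ell$ be a line of $z$ of height $m$. By the induction hypothesis,
\[
\res_\ell(z)=\sum_jc_j[C_j]
\]
for finitely many integers $c_j$ and symplectic bases $C_j$ of $L_\ell$. Take lifts $\tilde C_j$ as in Proposition~\ref{prop:lift} and set
\[
z'=z-\sum_jc_j[\tilde C_j].
\]
Then $z'$ is not a combination of integral apartment classes either. By (1), $\ell$ is not a line of $z'$. By (2), every line of $z'$ that is not a line of $z$ has height less than $m$. So $z'$ has no line of height greater than $m$, and it has fewer lines of height $m$ than $z$. This contradicts the choice of $z$, and proves Proposition~\ref{prop:generate} and Theorem~\ref{thm:main}.\qed

\medskip
The same argument gives slightly more than generation.

\begin{corollary}
For every symplectic lattice $L$, the group $\St^\omega(V)$ has a $\mbZ$-basis consisting of integral apartment classes.
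\end{corollary}

\begin{proof}
This is clear for $n=0$. Let $n\geq1$. For each line $\ell$ of positive height, choose by induction a basis $\{[C_{\ell,j}]\}_j$ of $\St^\omega(\ell^\perp/\ell)$, where the $C_{\ell,j}$ are symplectic bases of $L_\ell$. Fix one lift $\tilde C_{\ell,j}$ of each as in Proposition~\ref{prop:lift}. The proof of Proposition~\ref{prop:generate} can be carried out with these lifts alone, so their classes generate $\St^\omega(V)$.

Suppose that $\sum_{\ell,j}c_{\ell,j}[\tilde C_{\ell,j}]=0$ is a nontrivial relation. Among the lines that index a nonzero coefficient, let $\ell$ be one of largest height. By Proposition~\ref{prop:lift}, applying $\res_\ell$ to the relation gives $\sum_jc_{\ell,j}[C_{\ell,j}]=0$. This contradicts the linear independence of the $[C_{\ell,j}]$.
\end{proof}

\end{document}
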